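\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, fullpage}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\frakP}{{\mathfrak P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rd}{rd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Orbits of automorphism groups of integral domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kedlaya and Poonen proved that a field with finitely many automorphism
orbits is finite, and asked whether this remains true for integral domains.
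We prove it for all integrally closed domains. We show that it fails in
general: in characteristic $p$ there is an infinite domain with $2p$ orbits,
the least possible number. We then take up their conjecture on extensions
$K/k$ with finitely many orbits on $K-k$. We prove it when $K$ is pseudo
algebraically closed, or large and of transcendence degree one, and we prove
that $k$ is algebraically closed whenever $K$ is large or is infinite of
characteristic~$2$. We do not settle the conjecture, but we show that it
would force the general polynomial of every degree to have resolvent degree
at most one, contrary to what Hilbert expected in his thirteenth problem.
\end{abstract}

\maketitle

Which infinite integral domains are symmetric enough for their elements to
fall into finitely many automorphism orbits? Kedlaya and Poonen
\cite[Theorem~1.1]{KP} showed that no infinite field is, and left the case
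of domains as a question \cite[Remark~1.11]{KP}. Sharma \cite{Sh1} later
ruled out Noetherian domains. In Section~1 we rule out all integrally closed
domains (Theorem~\ref{T:normal}). We also show that infinite examples do
exist, and we find exactly which finite fields are forced into certain
residue fields of their normalizations (Theorem~\ref{T:domains}).
The proof has two steps. First we show that the trace map of \cite{KP} is a
ring homomorphism. For a field this ends the argument, but for a domain it
only supplies an invariant maximal ideal. We then use wild ramification at
that ideal to manufacture arbitrarily many orbits. As a consequence, the
model-theoretic form of the theorem of Kedlaya and Poonen improves from
infinitely many types to continuum many, once the trivial obstruction is
excluded (Corollary~\ref{C:types}).

Section~2 concerns automorphisms over a subfield $k$. If $k$ is infinite, a
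domain with finitely many orbits outside $k$ must be a field
(Theorem~\ref{T:field}). This leads to \cite[Conjecture~2.1]{KP}, which
predicts that such a field and its subfield are algebraically closed.
Kedlaya and Poonen showed that both are radically closed. We prove the
conjecture for two classes of fields, and its assertion about $k$ for two
more (Theorem~\ref{T:relative}).

We fall short of the full conjecture, and Section~3 gives a reason.
Every field closed under algebraic functions of one variable is relatively
algebraically closed in a field having a single orbit outside $k$
(Theorem~\ref{T:homogeneous}). So a proof of the conjecture would show that
every polynomial can be solved by superposing algebraic functions of one
variable. The same construction answers the question in
\cite[Remark~2.2]{KP} (Corollary~\ref{C:remark}).

\section{Rings with finitely many orbits}

All rings are commutative with~$1$. By an \emph{orbit} of a ring $R$ we mean
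an orbit of $\Aut(R)$ on $R$. A domain is \emph{normal} if it is integrally
closed in its fraction field. Our main result is the following.

\begin{theorem}\label{T:normal}
A normal domain with finitely many orbits is a finite field.
\end{theorem}

It will follow from two more precise statements.

\begin{theorem}\label{T:split}
Let $R$ be a reduced $\F_p$-algebra with finitely many orbits. There is a
power $q$ of $p$ such that
\[
 R=R_0\oplus I,\qquad R_0=\{x\in R: x^q=x\},\qquad I=\{x^q-x: x\in R\},
\]
and $I$ is an ideal of $R$.
\end{theorem}

\begin{theorem}\label{T:domains}
\begin{enumerate}
\item[(a)] Let $R$ be an infinite domain with finitely many orbits. Then $R$
has prime characteristic $p$ and at least $2p$ orbits. The ideal $I$ of
Theorem~\ref{T:split} is nonzero and maximal, and $R/I$ is finite. If
$\widetilde R$ is the normalization of $R$ and $\frakP$ is a prime of
$\widetilde R$ above $I$, then $\widetilde R/\frakP$ contains $\F_{p^m}$
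whenever $m$ is a power of $p$.
\item[(b)] For each prime $p$, some infinite domain of characteristic $p$
has exactly $2p$ orbits.
\item[(c)] For primes $\ell\ne p$, some infinite domain of characteristic
$p$ has finitely many orbits, and has a local normalization whose residue
field does not contain $\F_{p^\ell}$.
\end{enumerate}
\end{theorem}

Until the proof of Theorem~\ref{T:split} is complete, our hypothesis is:
\begin{center}
\framebox{$R$ is a reduced $\F_p$-algebra with finitely many orbits.}
\end{center}
As in \cite{KP}, we begin with the following lemma.

\begin{lemma}[Lenstra; {\cite[Lemma~1.6]{KP}}]\label{L:lenstra}
Let $M$ be a module over a domain $A$. Suppose that only finitely many
submodules are stable under $\Aut_A(M)$. Then $M=M_t\oplus M_d$, where $M_t$
is the torsion submodule and $M_d=\bigcap_{a\neq0}aM$. Some nonzero $c\in A$
annihilates $M_t$, and $M_d=cM$ for every such $c$.
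\end{lemma}

Apply this to $M=R$ and $A=\F_p[F]$, with $F$ acting as the $p$-th power
map. The hypothesis holds because a stable submodule is a union of orbits.
The element $c$ divides $F^a(F^e-1)$ for some $a\ge0$ and $e\ge1$, and $F$
is injective. So with $q=p^e$ and $\Phi=F^e$, we get
\[
 M_t=\ker(\Phi-1)=R_0,\qquad M_d=(\Phi-1)R=I.
\]
The module $I$ is torsion-free and divisible. Hence
$\Lambda=\F_p[\Phi,\Phi^{-1}]$ acts on $I$, and its nonzero elements act
bijectively. Since $\Phi$ is linear over the subring $R_0$, we have
$R_0I\subseteq I$. The projection $\Tr\colon R\to R_0$ with kernel $I$ is
therefore $R_0$-linear. It commutes with $\Aut(R)$ and satisfies
$\Tr\circ\,\Phi=\Tr$.

It remains to show that $\Tr(xy)=0$ for $x,y\in I$. For fields of odd
characteristic this was noticed by Lenstra \cite[Remark~1.9]{KP}. We adapt
the quadratic expressions of \cite[Lemma~1.7]{KP}, allowing now for $p=2$
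and for infinite $R_0$. For $\alpha\in\Lambda$ and $x\in I$, put
\[
 t_\alpha(x)=\Tr\bigl(x\cdot\alpha(x)\bigr)\in R_0 .
\]
This is additive in $\alpha$. Let $\beta\mapsto\beta^*$ be the involution of
$\Lambda$ that inverts $\Phi$. From $\Tr(\Phi(x)\Phi(y))=\Tr(xy)$ we get
$\Tr(\beta(x)y)=\Tr(x\beta^*(y))$, and so
\begin{equation}\label{E:adjoint}
 t_\alpha(\beta(x))=t_{\alpha\beta\beta^*}(x).
\end{equation}

\begin{lemma}\label{L:index}
The subgroup $W=\{\alpha\in\Lambda: t_\alpha(x)=0\text{ for all }x\in I\}$
has finite index in $\Lambda$.
\end{lemma}

\begin{proof}
For $x\in I$ and a maximal ideal $\mm$ of $R_0$, set
\[
 V(x)=\{\alpha: t_\alpha(x)=0\},\qquad
 V(x,\mm)=\{\alpha: t_\alpha(x)\in\mm\}.
\]
The group $V(x)$ depends only on the orbit of $x$, so it takes finitely many
values $V_1,\dots,V_N$. Each $V(x,\mm)$ has index at most $q$. The maximal
ideals of $R_0$ intersect in $0$, so $W$ is the intersection of all the
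$V(x,\mm)$. It thus suffices to show that each $V=V(x,\mm)$ is one of the
$V_i$.

Suppose not, and choose a finite set $S\subset\Lambda$ with
$V\cap S\ne V_i\cap S$ for all $i$. The element
\[
 \eta=\prod_{\alpha\in S-V}t_\alpha(x)^{q-1}
      \prod_{\alpha\in S\cap V}\bigl(1-t_\alpha(x)^{q-1}\bigr)
\]
is an idempotent of $R_0$ outside $\mm$. We have $\eta x\in I$ and
$t_\alpha(\eta x)=\eta\,t_\alpha(x)$. This vanishes for $\alpha\in S\cap V$
and lies outside $\mm$ for $\alpha\in S-V$. Hence
$V(\eta x)\cap S=V\cap S$, against the choice of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:split}]
A nonzero $\beta\in\Lambda$ maps $I$ onto $I$, so \eqref{E:adjoint} gives
\[
 \alpha\in W\iff\alpha\beta\beta^*\in W .
\]
In particular, multiplication by $u=(\Phi-1)(\Phi^{-1}-1)$ acts on the
finite group $\Lambda/W$. Choose $i<j$ such that $\beta=u^j-u^i$ kills
$\Lambda/W$. Then $\beta\ne0$, and $\alpha\beta\beta^*\in W$ for every
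$\alpha$. Thus $W=\Lambda$.

Polarizing the identity $t_\Phi=0$ gives
$\Tr(x\Phi(y))+\Tr(\Phi(x)y)=0$ for $x,y\in I$. Replacing $x$ by $\Phi(x)$,
we obtain
\[
 \Tr\bigl((1+\Phi^2)(x)\cdot y\bigr)=0 .
\]
As $1+\Phi^2$ maps $I$ onto $I$, the product of any two elements of $I$ lies
in $\ker\Tr=I$. Together with $R_0I\subseteq I$, this makes $I$ an ideal.
\end{proof}

\begin{cor}
Let $R$ be a nonzero ring with finitely many orbits. Then $R$ has a maximal
ideal of finite index. If $R$ is von Neumann regular, it satisfies an
identity $x^n=x$ with $n>1$.
\end{cor}

\begin{proof}
The prime ring is fixed pointwise, so it is finite. Let $p$ divide its
order. Theorem~\ref{T:split} applies to the nonzero ring $R/\sqrt{pR}$ and
yields a nonzero quotient satisfying $x^q=x$, whose residue fields are
finite. If $R$ is regular, it is a finite product of regular
$\F_p$-algebras for distinct $p$, each with finitely many orbits. In each
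factor the ideal $I$ is generated by idempotents. These lie in $R_0$, so
$I=0$.
\end{proof}

The conclusion of Theorem~\ref{T:split} does not by itself exclude a normal
domain resembling $\F_q[[t]]$; this is the obstacle noted in
\cite[Remark~1.11]{KP}. The next lemma removes it. It exploits a phenomenon
that goes back to Kaplansky \cite[\S5]{Ka}: two totally wildly ramified
extensions may have a compositum with a larger residue field.

\begin{lemma}\label{L:wild}
Let $Q=p^m$ with $m\ge1$, and let $N\ge1$. There is a family of at least $N$
nonzero polynomials $g_a\in T\F_p[T]$ with the following property. Let $A$
be a local domain of characteristic $p$ with maximal ideal $\mm$. If
\[
 g_a(s)=g_b(s')\ne0\qquad\text{for some $a\ne b$ and $s,s'\in\mm$,}
\]
then there is $z\in\Frac A$ with $z^Q-z\in1+\mm$.
\end{lemma}

\begin{proof}
Fix a set $J$ of $r$ positive integers prime to $p$, where $2^r\ge N$. For
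$a\in\{0,1\}^J$, let $E_a$ be obtained from $\F_p((x))$ by adjoining one
root $y_j$ of each equation
\[
 y_j^Q-y_j=x^{-j}+a_j\qquad(j\in J).
\]

We claim that $E_a$ has residue field $\F_p$. Let
$L=\overline{\F}_p((x))$. The extension $E_aL/L$ is Galois, and
$\sigma\mapsto(\sigma y_j-y_j)_j$ embeds its group in $\F_Q^J$. If the image
were proper, it would be killed by a linear form
$(b_j)\mapsto\sum_j\Tr_{\F_Q/\F_p}(\lambda_jb_j)$, with $\lambda_j\in\F_Q$
not all zero. Then $w=\sum_j\sum_{i=0}^{m-1}(\lambda_jy_j)^{p^i}$ would lie
in $L$ and satisfy
\[
 w^p-w=\sum_j\lambda_j(x^{-j}+a_j).
\]
This is impossible, since the right side has a pole of order prime to $p$.
Hence $[E_aL:L]=Q^r\ge[E_a:\F_p((x))]$. So $E_a$ contains no proper finite
extension of $\F_p$, and the claim follows.

We may therefore identify $E_a$ with $\F_p((T))$, and then $x$ becomes a
nonzero element of $T\F_p[[T]]$. Let $g_a$ be a nonzero truncation of this
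series, long enough that $g_a^{-j}-x^{-j}\in T\F_p[[T]]$ for all $j\in J$.
Let $h_{a,j}\in\F_p[T^{-1}]$ be the sum of the terms of $y_j$ with exponent
at most $0$. We obtain identities in $\F_p(T)$,
\begin{equation}\label{E:approx}
 g_a^{-j}+a_j=h_{a,j}^Q-h_{a,j}+\epsilon_{a,j},
\end{equation}
in which the rational function $\epsilon_{a,j}$ vanishes at $T=0$.

Now suppose that $g_a(s)=g_b(s')\ne0$ as in the statement. By symmetry we
may assume that $a_j=1$ and $b_j=0$ for some $j$. The elements $s$ and $s'$
are nonzero nonunits of $A$, so they are transcendental over $\F_p$ and may
be substituted for $T$. Evaluate \eqref{E:approx} at $s$, evaluate its
counterpart for $b$ at $s'$, and subtract. The element
$z=h_{a,j}(s)-h_{b,j}(s')$ satisfies
\[
 z^Q-z=1-\epsilon_{a,j}(s)+\epsilon_{b,j}(s')\in1+\mm.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:domains}]
(a) The prime ring is finite, so the characteristic is a prime $p$. In
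Theorem~\ref{T:split}, the domain $R_0\simeq R/I$ is a finite field, so $I$
is maximal and nonzero. For $c\in\F_p$, the sets $\{c\}$ and $c+(I-\{0\})$
are nonempty, disjoint and stable under $\Aut(R)$. This gives $2p$ orbits at
least.

Fix $n\ge0$. Apply Lemma~\ref{L:wild} with $Q=p^{p^n}$ and with $N$ larger
than the number of orbits. Choose a nonzero $s\in I$; it is transcendental
over $\F_p$. Two of the elements $g_a(s)$ share an orbit, so
\[
 0\ne g_a(s)=g_b(\gamma(s))\qquad
 \text{for some $a\ne b$ and $\gamma\in\Aut(R)$.}
\]
Since $\gamma(s)\in I$, the lemma applies to the local ring $R_I$. The
resulting element $z$ is integral over $R_I$, so it lies in
$(R-I)^{-1}\widetilde R$. Its image $\bar z$ in the field
$\widetilde R/\frakP$ satisfies $\bar z^Q=\bar z+1$. Thus $\bar z$ belongs
to $\F_{Q^p}$ but not to $\F_Q$. Every proper subfield of $\F_{Q^p}$ lies
in $\F_Q$, so $\bar z$ generates $\F_{Q^p}$, which has degree $p^{n+1}$
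over $\F_p$.

(b) and (c). For (b) let $k=\overline{\F}_p$, and for (c) let $k$ be the
union of the fields $\F_{p^n}$ with $\ell\nmid n$. Let $k((t^\Q))$ be the
field of generalized power series, let $\mm$ be the maximal ideal of its
valuation ring, and put
\[
 R=\F_p+\mm .
\]
The normalization of $R$ is the valuation ring $k+\mm$, with residue field
$k$. Continuous $k$-automorphisms of $k((t^\Q))$ preserve $\mm$, and hence
$R$.

The field $k$ has no finite extension of degree divisible by $p$. For such
$k$, \cite[Theorem~3.3]{KP} says that every element of $\mm$ with leading
coefficient $1$ is the image of $t$ under a continuous $k$-automorphism.
So each nonzero element of $\mm$ is in the orbit of $ct$ for some
$c\in k^*$.

Write $k^*=U\times D$ with $U$ finite and $D$ divisible. In (b) we take
$U=1$. In (c) we take $U$ to be the $\ell$-primary part, which is finite
because $\F_p(\mu_{\ell^\infty})\not\subseteq k$. Its complement $D$ is
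divisible because all finite extensions of $k$ have $\ell$-power degree.
For $d\in D$ there is a homomorphism $\lambda\colon\Q\to D$ with
$\lambda(1)=d$, and $\sum c_it^i\mapsto\sum\lambda(i)c_it^i$ is a continuous
$k$-automorphism sending $t$ to $dt$. Therefore $\mm-\{0\}$ meets at most
$\#U$ orbits, and $R$ has at most $p(1+\#U)$ orbits. In (b) the number is
exactly $2p$, by (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:normal}]
If $R$ were infinite, Theorem~\ref{T:domains}(a) with $\widetilde R=R$ and
$\frakP=I$ would make $R/I$ both finite and infinite. So $R$ is a finite
domain, hence a field.
\end{proof}

In model-theoretic terms, \cite[Theorem~1.1]{KP} says that an infinite field
realizes infinitely many $1$-types \cite[Remark~1.10]{KP}. This is trivial
when infinitely many elements are algebraic over the prime ring, and the
theory of $\overline{\F}_p$ has only countably many $1$-types. In the
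remaining case the number is as large as it can be. The use of
Cantor--Bendixson rank below follows work of Wagner \cite{W1} and Milliet
\cite{Mi} on fields with few types.

\begin{cor}\label{C:types}
Let $R$ be an infinite normal domain in which only finitely many elements
are algebraic over the prime ring. Then the theory of $R$ has
$2^{\aleph_0}$ complete $1$-types over $\emptyset$.
\end{cor}

\begin{proof}
The characteristic is a prime $p$. Suppose that the compact space $S$ of
$1$-types has fewer than $2^{\aleph_0}$ points. Then its Cantor--Bendixson
rank attains a maximum $\rho$, at finitely many points. One of these is the
type of a transcendental element. This is clear if $\rho=0$, and otherwise
it holds because the types of algebraic elements are isolated. Realize such
a type by an element $a$ of a strongly $\omega$-homogeneous elementary
extension $R^*$. Normality is a first-order property, so $R^*$ is normal.
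The ring $A$ of elements of $R^*$ algebraic over $\F_p(a)$ is then an
infinite normal domain. It has the same algebraic elements over $\F_p$ as
$R$.

Let $b\in A$ be transcendental over $\F_p$, and let $P\in\F_p[X,Y]$ be
irreducible with $P(a,b)=0$. Both projections to $S$ from the space of
$2$-types containing $P=0$ are continuous, open and finite-to-one. Under
such a map a point is isolated exactly when its image is. By transfinite
induction, the projections preserve rank, so the type of $b$ has rank
$\rho$.

Thus $A$ realizes finitely many types in $R^*$. If $b,b'\in A$ are
transcendental and have the same type, an automorphism of $R^*$ sends $b$ to
$b'$. It preserves $A$, which is the set of elements algebraic over
$\F_p(b)$ and also over $\F_p(b')$. So $A$ has finitely many orbits,
contradicting Theorem~\ref{T:normal}.
\end{proof}

\section{Extensions with finitely many orbits}

Let $k$ be a field and $R\supsetneq k$ a domain. In this section, orbits are
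those of $\Aut(R/k)$ on $R-k$, and $x\sim y$ means that $x$ and $y$ lie in
the same orbit. For finite $k$, Section~1 applies. For infinite $k$, there
is no analogue of the examples in Theorem~\ref{T:domains}(b).

\begin{theorem}\label{T:field}
If $k$ is infinite and $R-k$ consists of finitely many orbits, then $R$ is a
field.
\end{theorem}

Sharma \cite{Sh2} proved this for Noetherian $R$ that are normal or of
positive characteristic. The theorem reduces the study of such domains to
the following.

\begin{conj}[Kedlaya and Poonen {\cite[Conjecture~2.1]{KP}}]\label{conj}
If $K\supsetneq k$ are fields and $K-k$ consists of finitely many orbits,
then $k$ and $K$ are both finite or both algebraically closed.
\end{conj}

A field $K$ is \emph{large} \cite{Po} if every smooth geometrically integral
$K$-curve with a $K$-point has infinitely many. It is \emph{pseudo
algebraically closed} (PAC) if every geometrically integral $K$-variety has
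a $K$-point. PAC fields are large, and so are fields henselian for a
nontrivial valuation.

\begin{theorem}\label{T:relative}
Let $K\supsetneq k$ be fields, with $K$ infinite, such that $K-k$ consists
of finitely many orbits.
\begin{enumerate}
\item[(a)] If $K$ is large or has characteristic $2$, then $k$ is
algebraically closed.
\item[(b)] If $K$ is large, it contains an algebraic closure of $k(x)$ for
some $x\in K-k$. In particular, $K$ is algebraically closed if it is large
and of transcendence degree $1$ over $k$.
\item[(c)] If $K$ is PAC, it is algebraically closed.
\end{enumerate}
\end{theorem}

\begin{remark}
Conjecture~\ref{conj} contains Podewski's conjecture that infinite minimal
fields are algebraically closed, because a sufficiently homogeneous proper
elementary extension of a minimal field $k$ has one orbit outside $k$.
Podewski's conjecture is known in positive characteristic (Wagner
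\cite{W2}), for large fields (Koenigsmann; see \cite[\S6.2]{BF}), and for
bounded fields (Conant, Freitag, Terry and Ye \cite{CFTY}). Part~(a) extends
Koenigsmann's result to extensions that need not be elementary. Its
characteristic~$2$ case has a counterpart for weakly small fields in
\cite{Mi}, and part~(c) is in the spirit of Duret \cite{Du}.
\end{remark}

For fields, the next lemma is \cite[Proposition~2.4 and Lemma~2.6]{KP}.

\begin{lemma}\label{L:translate}
Under the hypotheses of Theorem~\ref{T:field}, every $x\in R-k$ is
transcendental over $k$ and satisfies $x\sim x+c$ for all $c\in k$.
\end{lemma}

\begin{proof}
The affine group of $k$ permutes the orbits, and the kernel of this action
is a normal subgroup of finite index. The translations in the kernel form a
nonzero subgroup of $k$ stable under multiplication by $k^*$, which must be
all of $k$. Every orbit is therefore infinite, so it contains no algebraic
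element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:field}]
Let $x\in R-k$, and let $\ell$ be a prime other than the characteristic.
Since $x^\ell+1\sim x^\ell$, we have $x^\ell+1=w^\ell$ for some $w\in R$.
The element $u=w-x$ divides $1$. It is not in $k$, since otherwise
$(x+u)^\ell-x^\ell=1$ would be a nontrivial equation for $x$ over $k$.
Hence $u^\ell$ is a unit outside $k$, and $u^\ell-1\sim u^\ell$ is a unit
too. But $x$ divides $(x+u)^\ell-u^\ell-x^\ell=1-u^\ell$, so $x$ is a unit.
\end{proof}

In what remains of this section, our hypothesis is:
\begin{center}
\framebox{$K\supsetneq k$ is an infinite field, and $K-k$ consists of
finitely many orbits.}
\end{center}
We use the following results of \cite[Propositions 2.3, 2.5, 2.11,
2.12]{KP}. The field $k$ is infinite. Both $k$ and $K$ are perfect and have
no nontrivial abelian extension. Every nonzero additive polynomial over $k$
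maps $k$ onto $k$. In characteristic $p$, the last property implies that no
finite extension of $k$ has degree divisible by $p$, by a theorem of Whaples
\cite{Wh}.

We also need a special case of a theorem of Fehm \cite{Fe}, whose short
proof we include.

\begin{lemma}\label{L:large}
Suppose that $K$ is large, and let $\phi\colon V\to\Aff^1$ be an \'etale
morphism of $k$-varieties with $V(k)\neq\emptyset$. Then
$\phi(V(K))\not\subseteq k$.
\end{lemma}

\begin{proof}
After a translation, $\phi(P)=0$ for some $P\in V(k)$. Choose
$\lambda\in K-k$. The equation $\phi(u)=\lambda\phi(v)$ defines a smooth
curve in $V_K\times V_K$, \'etale over the line. Its component through
$(P,P)$ is geometrically integral, so it has infinitely many $K$-points. One
of them has $\phi(v)\ne0$, and then $\phi(u)$ and $\phi(v)$ cannot both lie
in $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:relative}]
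(a) In characteristic $2$, every finite Galois extension of $k$ has odd
degree. Its group is solvable by the Feit--Thompson theorem \cite{FT}, and
is therefore trivial.

Now let $K$ be large. Suppose that $h\in k[T]$ is monic and irreducible of
degree $n\ge2$, and let $L=k(\alpha)$ with $h(\alpha)=0$. By
Lemma~\ref{L:translate}, $k$ is algebraically closed in $K$, so
$M=K\otimes_kL$ is a field. Put
\[
 P(X,T)=(1-X)(T^n-T)+Xh(T),
\]
which is monic of degree $n$ in $T$. Regard $L$ as an affine space over $k$,
and consider the variety of triples $(x,t,\beta)\in\Aff^1\times\Aff^1\times
L$ such that
\[
 P(x,t)=0,\qquad P(x+1,\beta)=0,\qquad
 \det(1,\beta,\dots,\beta^{n-1})\ne0 .
\]
It contains the $k$-point $(0,0,\alpha)$. It is \'etale over the $x$-line
near that point, because $0$ and $\alpha$ are simple roots of $T^n-T$ and
$h$. Lemma~\ref{L:large} gives a $K$-point with $x\notin k$. Then $P(x,T)$
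has a root in $K$. On the other hand, $P(x+1,T)$ is the minimal polynomial
of a generator of $M/K$, so it has none. This contradicts $x\sim x+1$.

(b) By (a), $k$ is algebraically closed. Let $x_1,\dots,x_r$ represent the
orbits, and suppose that $K$ contains an algebraic closure of no $k(x_i)$.
Since $K$ is perfect, for each $i$ some finite Galois extension of $k(x_i)$
does not embed in $K$ over $k(x_i)$. A primitive element integral over
$k[x_i]$ gives a polynomial $P_i\in k[X,T]$, monic and separable in $T$,
such that $P_i(x_i,T)$ has no root in $K$. The conditions
\[
 P_i(x,t_i)=0,\qquad \frac{\partial P_i}{\partial T}(x,t_i)\ne0
 \qquad(1\le i\le r)
\]
define a nonempty variety \'etale over the $x$-line, and it has a $k$-point.
By Lemma~\ref{L:large} there is $x\in K-k$ such that every $P_i(x,T)$ has a
root in $K$. But $x\sim x_i$ for some $i$, a contradiction.

(c) Again $k$ is algebraically closed. Suppose that $M/K$ is a finite Galois
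extension with group $G\ne1$. By Harbater \cite{Ha}, every finite group is
the group of a connected Galois cover of $\PP^1_k$. Let
$\pi\colon X\to\PP^1_k$ be such a cover for $G$, with coordinates chosen so
that the branch locus $B$ avoids $\infty$. Choose $c\in k$ with
$B\cap(B-c)=\emptyset$. The covers $\pi$ and $\pi-c$ have disjoint branch
loci, so they are linearly disjoint over every algebraically closed
extension of $k$.

Let $\pi'\colon X'\to\PP^1_K$ be the twist of $\pi$ by $M/K$. The $K$-points
of $X'$ are the $P\in X(M)$ on which each $\sigma\in G$, acting through $M$,
has the same effect as the deck transformation $\sigma^{-1}$. The fiber
product of $\pi'$ and $\pi-c$ is geometrically integral. Since $K$ is PAC,
it has a $K$-point $(P,P')$ above some $x\in K-B$. The group $G$ acts freely
on $\pi^{-1}(x)$, so neither $P$ nor any other point of this fiber lies in
$X(K)$. In particular $x\notin k$. But $\pi^{-1}(x+c)$ contains
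$P'\in X(K)$. This contradicts $x\sim x+c$.
\end{proof}

\section{Fields closed under algebraic functions of one variable}

Throughout this section, except in Corollary~\ref{C:remark}:
\begin{center}
\framebox{The field $k$ is algebraically closed.}
\end{center}
For a field $K\supseteq k$ and $x\in K$, let $K_x$ be the field of elements
of $K$ algebraic over $k(x)$. Call $K$ \emph{$1$-closed} if every $K_x$ is
algebraically closed. Equivalently, $P(x,T)$ splits in $K$ for every
$x\in K$ and every $P\in k[X,T]$ monic in $T$. This is closedness at
level~$1$ in the sense of Reichstein \cite{Re}. Each field $E\supseteq k$
has a smallest $1$-closed extension $E^{(1)}$ inside its algebraic closure,
and every $k$-automorphism of $E$ extends to $E^{(1)}$.

The resolvent degree $\rd_k(n)$ is at most $1$ precisely when the general
polynomial $T^n+a_1T^{n-1}+\dots+a_n$ splits over
$k(a_1,\dots,a_n)^{(1)}$. Hilbert expected that $\rd_{\mathbb C}(6)=2$ and
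$\rd_{\mathbb C}(7)=3$. No case with $\rd_k(n)>1$ is known; see
\cite{Re,ER}.

\subsection{Extensions with a single orbit}

\begin{theorem}\label{T:homogeneous}
Let $K_0\ne k$ be $1$-closed. Then $K_0$ is relatively algebraically closed
in a large field $K$ such that $\Aut(K/k)$ acts transitively on $K-k$.
\end{theorem}

The main step is a commutative version of the Higman--Neumann--Neumann
construction. Compare Cohn's construction for division rings, discussed in
\cite[Remark~1.2]{KP}.

\begin{lemma}\label{L:tree}
Each $1$-closed field $K\ne k$ is relatively algebraically closed in a
$1$-closed field $K'$ with the following two properties. Every
$k$-automorphism of $K$ extends to $K'$, and $K-k$ lies in a single orbit of
$\Aut(K'/k)$.
\end{lemma}

\begin{proof}
Fix $x\in K-k$. For each $y\in K-k$, choose a $k$-isomorphism
$\theta_y\colon K_x\to K_y$ with $\theta_y(x)=y$. Let $G$ be the free
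product of $\Gamma=\Aut(K/k)$ and the free group on symbols $\tau_y$. Let
$A$ be the $k$-algebra generated by symbols $[g,a]$, for $g\in G$ and
$a\in K$. The relations say that each map $a\mapsto[g,a]$ is a $k$-algebra
homomorphism, and that
\[
 [g\gamma,a]=[g,\gamma(a)]\quad(\gamma\in\Gamma),\qquad
 [g\tau_y,b]=[g,\theta_y(b)]\quad(b\in K_x).
\]
The group $G$ acts on $A$ by left multiplication on the first entry.

Form the graph with vertex set $G/\Gamma$ and one edge from $g\Gamma$ to
$g\tau_y\Gamma$ for each pair $(g,y)$. This is the Bass--Serre tree of $G$
\cite[Chapter~I, \S5]{Se}. The ring $A$ arises by placing a copy of $K$ at
each vertex and identifying two algebraically closed subfields along each
edge. So $A$ is the direct limit of rings $A_Y$, indexed by the finite
subtrees $Y$ containing the vertex $\Gamma$. Attaching a leaf to $Y$
replaces $A_Y$ by $A_Y\otimes_CK$, with $C$ algebraically closed.

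For any field $E\supseteq C$, the ring $E\otimes_CK$ is a domain, and $E$ is
existentially closed in its fraction field. Indeed, $K$ is a directed union
of function fields of integral $C$-varieties $V$, and each $V_E$ is integral
with $V(C)$ as a dense set of $E$-points. By induction on $Y$, the ring $A$
is a domain, and the copy $[1,K]$ of $K$ is existentially closed in
$\Frac A$.

It follows that $\Frac A$ embeds over $K$ in an elementary extension $K^*$
of $K$. Being $1$-closed is expressed by first-order sentences with
parameters in $k$, so $K^*$ is $1$-closed. Hence $K^*$ contains a copy of
$K'=(\Frac A)^{(1)}$, and $K$ is relatively algebraically closed in $K'$.
Each element of $G$ acts on $\Frac A$ and extends to $K'$. Finally,
$\gamma[1,a]=[1,\gamma(a)]$ for $\gamma\in\Gamma$, and
$\tau_y[1,x]=[1,y]$.
\end{proof}

\begin{lemma}\label{L:hahn}
If $K$ is $1$-closed, so is $H=K((t^\Q))$.
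\end{lemma}

\begin{proof}
The field $K$ is perfect, and by Kummer and Artin--Schreier theory it has no
nontrivial solvable Galois extension. The same is true of $H$. Indeed, $H$
is maximally complete with divisible value group and perfect residue field
$K$, so all its finite extensions are unramified.

Let $x\in H-k$. It suffices to embed the separable closure of $k(x)$ in $H$
over $k(x)$. If the valuation is trivial on $k(x)$, then Hensel's lemma
lifts such an embedding from the residue field $K$. Otherwise $H$ contains
the henselization of $k(x)$ at a place trivial on $k$. The absolute Galois
group of this henselization is prosolvable, so $H$ contains its separable
closure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:homogeneous}]
With $K_i'$ as in Lemma~\ref{L:tree}, define $K_{i+1}=K_i'((t^\Q))$ and
$K=\bigcup_iK_i$. By Lemma~\ref{L:hahn} every $K_i$ is $1$-closed, so the
recursion makes sense. Each $K_i$ is relatively algebraically closed in
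$K_{i+1}$. A smooth curve with a $K$-point descends, together with that
point, to some henselian $K_i$. Hence $K$ is large.

Any two elements of $K-k$ lie in some $K_i$, so a $k$-automorphism of $K_i'$
takes one to the other. It extends coefficientwise to $K_{i+1}$, then to
$K_{i+1}'$, and so on to $K$.
\end{proof}

\subsection{Consequences for the conjecture}

\begin{cor}\label{C:hilbert}
The following are equivalent.
\begin{enumerate}
\item[(i)] Every $1$-closed extension of $k$ is algebraically closed.
\item[(ii)] Every large field $K\supsetneq k$ with a single orbit on $K-k$
is algebraically closed.
\end{enumerate}
In particular, Conjecture~\ref{conj} is false if $\rd_k(n)>1$ for some $n$.
\end{cor}

\begin{proof}
A field as in (ii) is $1$-closed, by Theorem~\ref{T:relative}(b) and
transitivity. So (i) implies (ii). The converse follows from
Theorem~\ref{T:homogeneous}, since a relatively algebraically closed
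subfield of an algebraically closed field is algebraically closed. If
$\rd_k(n)>1$, then $k(a_1,\dots,a_n)^{(1)}$ violates (i).
\end{proof}

Thus the restriction on the transcendence degree in
Theorem~\ref{T:relative}(b) cannot be removed without refuting Hilbert's
predictions. If even one of those predictions is right, then
Conjecture~\ref{conj} fails for $k=\mathbb C$.

Our last result answers the question of whether the conjecture implies its
model-theoretic strengthening \cite[Remark~2.2]{KP}. Here $k$ is arbitrary.

\begin{cor}\label{C:remark}
Assume Conjecture~\ref{conj}. If $K\supsetneq k$ are fields and the elements
of $K-k$ realize finitely many types over $k$, then $k$ and $K$ are both
finite or both algebraically closed.
\end{cor}

\begin{proof}
For finite $k$, this is \cite[Remark~1.10]{KP}. Let $k$ be infinite. An
element $y\in K-k$ algebraic over $k$ would give infinitely many types among
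the elements $y+c$ with $c\in k$, so there is no such element.

Fix $x\in K-k$. If $y,y'\in K_x-k$ have the same type over $k$, then a
$k$-automorphism of an elementary extension of $K$ sends $y$ to $y'$. It
carries $K_y=K_x$ onto $K_{y'}=K_x$. So $\Aut(K_x/k)$ has finitely many
orbits on $K_x-k$, and the conjecture makes $k$ and $K_x$ algebraically
closed. Thus $K$ is $1$-closed. The conjecture also gives condition (ii) of
Corollary~\ref{C:hilbert}, so $K$ is algebraically closed.
\end{proof}

\end{document}
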